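\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\wins}{\mathsf{wins}}
\newcommand{\ties}{\mathsf{ties}}
\newcommand{\cs}{\mathsf{score}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}

\title{Near-Condorcet Matchings and Copeland Winners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each vertex of a graph $G$ ranks its neighbors strictly and that the vertices compare matchings by majority vote. When $G$ is not bipartite, every matching may lose some election. Kavitha and Vaish showed that some matching avoids defeat against half of all the matchings. They asked whether such a \emph{semi-popular} matching can be found efficiently, and how well a \emph{Copeland winner} can be approximated.

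We show that under strict rankings one half can be replaced by almost one. Every instance has a matching that defeats all but a $2\exp(-c\nu^{1/3})$ fraction of the matchings, where $\nu$ is the size of a maximum matching and $c>0$ is an absolute constant. Such a matching can be found in deterministic polynomial time, and the exponent $1/3$ is optimal. It follows that, for strict rankings, an exact semi-popular matching can be computed in deterministic polynomial time and the Copeland winner problem has a deterministic polynomial-time approximation scheme.
\end{abstract}

\section{Introduction}

A \emph{roommates instance} is a simple graph $G=(V,E)$ on $n$ vertices in which every vertex ranks its neighbors and prefers any neighbor to being unmatched. The rankings are \emph{strict} if they have no ties. Preference lists may be incomplete, so $G$ is an arbitrary graph. We assume $E\neq\emptyset$.

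Two matchings $M$ and $N$ are compared by an election among the vertices. Let $\Delta(M,N)$ be the number of vertices that are better off in $M$ minus the number that are better off in $N$. We say that $M$ \emph{defeats} $N$ if $\Delta(M,N)>0$. A matching that defeats all the others is a \emph{Condorcet winner}, and a matching that is never defeated is \emph{popular}.

In a bipartite graph with strict rankings, a stable matching exists and is popular~\cite{GS62,G75}. Without bipartiteness this guarantee is lost. In a triangle where each vertex prefers the next one in cyclic order, each of the four matchings is defeated by another. Moreover, deciding whether a popular matching exists is $\mathsf{NP}$-hard, even for strict rankings~\cite{FKPZ19,GMSZ21}.

\subsection{From Half of the Elections to Almost All}

One response is to count the elections that a matching wins. Let $\mu$ be the number of matchings in $G$ and let $\nu$ be the size of a largest one. Let $\wins(M)$ and $\ties(M)$ count the matchings $N$ with $\Delta(M,N)>0$ and $\Delta(M,N)=0$, respectively.

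\begin{definition}[\cite{K20,KV23}]
A matching $M$ is \emph{semi-popular} if $\wins(M)+\ties(M)\ge\mu/2$. It is a \emph{Copeland winner} if it maximizes $\cs(M)=\wins(M)+\ties(M)/2$.
\end{definition}

Kavitha and Vaish~\cite{KV23} proved by averaging that every Copeland winner is semi-popular, also when ties are allowed. They gave a randomized algorithm that reaches the fraction $1/2-\varepsilon$, and they showed that finding a Copeland winner is $\mathsf{NP}$-hard for rankings with ties. Their main open problem is the complexity of finding an exact semi-popular matching. They also asked for an approximation scheme for Copeland winners. Behind both problems lies a more basic question, since the averaging argument makes no use of the structure of matchings.

\begin{quote}
\emph{What fraction of its elections can a single matching be guaranteed to win? Can such a matching be found efficiently?}
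\end{quote}

We answer this question for strict rankings. Although a Condorcet winner need not exist, there is always a matching that comes very close to being one.

\begin{theorem}[\textbf{Near-Condorcet matchings}]\label{thm:main}
There are an absolute constant $c>0$ and a deterministic polynomial-time algorithm that, given any roommates instance with strict rankings, returns a matching $M$ with
\[
\wins(M)\ \ge\ \bigl(1-2e^{-c\,\nu^{1/3}}\bigr)\,\mu .
\]
\end{theorem}

The cube root is the right order, even if tied elections are counted as wins.

\begin{theorem}[\textbf{Optimality of the exponent}]\label{thm:lower}
There is a constant $C$ such that for every $\nu\ge3$, some roommates instance with strict rankings and maximum matching size $\nu$ has the following property: every matching is defeated by at least $e^{-C\nu^{1/3}}\mu$ matchings.
\end{theorem}

When $\nu$ is small, all matchings can be listed. Theorem~\ref{thm:main} therefore settles the main open problem of~\cite{KV23} for strict rankings, and it does so without randomization.

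\begin{corollary}[\textbf{Semi-popular matchings and Copeland winners}]\label{cor:main}
In roommates instances with strict rankings:
\begin{enumerate}
\item a semi-popular matching can be found in deterministic polynomial time;
\item for $0<\varepsilon<1$, a matching whose score is at least $1-\varepsilon$ times that of a Copeland winner can be found deterministically in time $n^{O(\log^3(2/\varepsilon))}$.
\end{enumerate}
\end{corollary}

Strictness cannot be dropped from Theorem~\ref{thm:main}. Take $\nu$ disjoint stars with $D$ leaves each, and let every center be indifferent among its leaves. Then $\Delta(M,N)=2(|M|-|N|)$, and as $D\to\infty$ almost all matchings are maximum. Hence $\wins(M)=o(\mu)$ for every $M$. Large degrees are essential in this example. For bounded degrees, where the hardness result of~\cite{KV23} already holds, our tools also handle ties.

\begin{proposition}\label{prop:degree}
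Fix $d$. In roommates instances of maximum degree $d$, with ties allowed, a semi-popular matching can be found in deterministic polynomial time, and the Copeland winner problem has a deterministic fully polynomial-time approximation scheme.
\end{proposition}

\paragraph{Background and related work.}
Semi-popularity was introduced by Kavitha~\cite{K20}. The closest work to ours is~\cite{KV23}. Brandt, Chen, Dong, Lederer and Schlenga~\cite{BCDLS26} study house allocation with $n$ agents, $n$ houses and complete strict lists, where the candidates are the $n!$ assignments. They show that every Pareto optimal assignment is semi-popular. Their proof pairs each permutation with its inverse, a symmetry that general graphs lack. Other relaxations of popularity bound the worst defeat~\cite{HK13}, output a lottery~\cite{KMN11}, or output several matchings~\cite{CLNTVV25}. Theorem~\ref{thm:main} concerns a single matching.

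We use two estimates on uniformly random matchings whose ideas come from recent work. The first rests on a variance bound that does not depend on the degrees. Such bounds are due to Chen, Chen and Zhang~\cite{CCZ26}; see also Miao and Yin~\cite{MY26}. The second is a deterministic approximation of marginal probabilities. It follows the method of Yin and Zhang~\cite{YZ26}, who approximate the number of matchings in quasipolynomial time. We need nonuniform edge weights in the first estimate, and polynomial time at constant accuracy in the second, so we prove both in the form required.

\subsection{Our Techniques}

Fix a matching $M$ and let its opponent $N$ be uniformly random. Every vertex that is covered by $M$ and missed by $N$ gives $M$ a vote. The only edges of $N$ that hurt $M$ are those that block it. We look for a matching whose expected gain exceeds its expected cost by a constant factor and by an additive $\Omega(\nu^{1/3})$. A concentration inequality then completes the proof.

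A stable matching would have no cost, but it need not exist. A \emph{fractional} stable matching always exists~\cite{T91,AR94}, but it may violate the odd-set constraints of the matching polytope, and then it is not a lottery over matchings. Our main idea is to let each edge violate its fractional stability constraint by an amount proportional to the mass placed on that edge. A quadratic inequality shows that there is a range of proportionality factors in which two things hold together. The odd-set constraints are almost satisfied, and the violations are paid for by the vertices that $N$ misses. We compute this fractional matching as the fixed point of a network of nonexpansive gates, a viewpoint on stability due to Subramanian~\cite{S94} and Feder~\cite{F92}.

The resulting lottery has an advantage of order $\Gamma$, where $\Gamma$ is the expected number of vertices that it covers and $N$ misses. If $\Gamma$ is small, we obtain a cut of $G$ whose stable matchings have advantage $\Omega(\nu/\Gamma)-O(\Gamma^2)$. The two cases meet at $\Gamma\approx\nu^{1/3}$. Section~\ref{sec:lower} shows that a clique joined to an independent set attains this threshold.

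\section{Computing a Near-Condorcet Matching}\label{sec:alg}

We write $E(v)$ for the set of edges at $v$, $E[S]$ for the set of edges inside $S$, and $V(M)$ for the set of vertices covered by $M$. For a vector $y$ and an index set $I$, let $y(I)=\sum_{i\in I}y_i$. Lemmas marked with $(\star)$ are proved in the appendix.

\subsection{Elections Against a Random Matching}

Let $N$ be a uniformly random matching of $G$ and let $U=V\setminus V(N)$. For $v\in V$ and $e=uv\in E$, put
\[
q_v=\Pr[v\in U],\qquad x_e=\Pr[e\in N],\qquad Q_e=q_u+q_v,\qquad \xi_e=2x_e/Q_e .
\]
Thus $q_v+x(E(v))=1$. Deleting $e$ from $N$ shows that $x_e=\Pr[e\subseteq U]$, and so $\xi_e\le1$.

\begin{lemma}\label{lem:facts}
The following hold in every graph.
\begin{enumerate}
\item[(i)] For each edge $e=uv$ we have $x_e\le2q_uq_v$, and hence $\xi_e\le Q_e$.
\item[(ii)] Every set $S$ of $s\ge3$ vertices satisfies $\xi(E[S])\le\frac23\binom s2$.
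\item[(iii)] $x(E)\ge\nu/4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Take a matching $N_1$ of $G$ and a matching $N_2$ of $G-u-v$. In their symmetric difference, the component $P$ of $u$ is a path, possibly trivial, with $u$ as an end. If $v\notin P$, exchange the two matchings along $P$. If $v\in P$, delete the edge $uw$ at $u$ from $N_1$. In both cases we obtain a matching of $G-u$ and a matching of $G-v$. Each of the two maps is injective; in the second, $w$ is recovered as the other end of the path that starts at $v$. Hence $\mu(G)\mu(G-u-v)\le2\mu(G-u)\mu(G-v)$, which is the first claim. The second follows from $4q_uq_v\le Q_e^2$.

(ii) By averaging over triples, it suffices to show that any three vertices span total $\xi$-weight at most $2$. This is clear unless they form a triangle $uvw$. In a triangle, $\Pr[u\in U,\ vw\in N]=\Pr[u,v,w\in U]$, so
\[
q_u\ \ge\ \Pr[u\in U\text{ and }\{v,w\}\cap U\ne\emptyset]+\Pr[u,v,w\in U]\ =\ x_{uv}+x_{uw}.
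\]
Thus $Q_e\ge x_{uv}+x_{uw}+x_{vw}$ for each of the three edges $e$, and their $\xi$-weights sum to at most $2$.

(iii) The matching $N$ covers an end of $e$ with probability $1-x_e\ge1/2$. Summing over the edges of a maximum matching gives $2x(E)=\Ex|V(N)|\ge\nu/2$.
\end{proof}

Now fix a matching $M$. Each end of an edge $e$ votes $+1$, $0$ or $-1$ according as it finds $e$ better than, as good as, or worse than its assignment in $M$. Let $\wt_M(e)$ be the sum of the two votes. Then
\begin{equation}\label{eq:margin}
\Delta(M,N)=|U\cap V(M)|-\sum_{e\in N}\wt_M(e).
\end{equation}
Define
\[
\gain(M)=q(V(M))+\sum_{e}x_e\max\{-\wt_M(e),0\},\qquad
\cost(M)=\sum_e x_e\max\{\wt_M(e),0\},
\]
so that $\Ex\,\Delta(M,N)=\gain(M)-\cost(M)$. An edge \emph{blocks} $M$ if both of its votes are $+1$. For strict rankings, $\cost(M)$ is twice the $x$-weight of the blocking edges. Our objective will be
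\[
\Psi_\eta(M)=\gain(M)-(1+\eta)\cost(M).
\]

\begin{lemma}[$\star$]\label{lem:tail}
With or without ties, if $\gain(M)>\cost(M)$, then
\[
\Pr[\Delta(M,N)\le0]\ \le\ \exp\left(-\frac{(\gain(M)-\cost(M))^2}{1600\,(\gain(M)+\cost(M))}\right).
\]
In particular, if $0<\eta\le1$ and $\Psi_\eta(M)>0$, this probability is at most $\exp(-\eta\Psi_\eta(M)/4800)$.
\end{lemma}

\begin{lemma}[$\star$]\label{lem:marginals}
For every fixed $\delta\in(0,1)$, there is a deterministic polynomial-time algorithm that computes rationals $\hat q_v\in[(1-\delta)q_v,\,q_v]$ and $\hat x_e\in[(1-\delta)x_e,\,x_e]$ for all vertices and edges of any graph.
\end{lemma}

\subsection{The Algorithm}

From now until the end of Section~\ref{sec:proof}, the rankings are strict. Fix the constants
\[
\kappa=10^{-6},\qquad \eta=10^{-8},\qquad \delta=10^{-9},
\]
and let $\zeta=1/(10|E|)$. Using the estimates of Lemma~\ref{lem:marginals}, set $\hat Q_e=\hat q_u+\hat q_v$ for $e=uv$, and
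\[
c_e=\frac{13}{10}\cdot\frac{2\hat x_e}{\hat Q_e},\qquad \gamma_e=\frac{c_e}{1+c_e}.
\]
Then $\frac54\xi_e\le c_e\le\frac43\xi_e\le\frac43$, and therefore
\begin{equation}\label{eq:capacity}
\frac{2x_e}{c_e}\le\frac45\,Q_e,\qquad \frac{x_e}{\gamma_e}\le\frac73\cdot\frac{x_e}{c_e}\le Q_e .
\end{equation}

A \emph{fractional matching} is a vector $p\in\mathbb R_{\ge0}^E$ with $p(E(v))\le1$ for all $v$. For $e=uv$, let
\[
a_v(e)=1-\sum_{f:\ v\text{ prefers }f\text{ to }e}p_f,\qquad \sigma_e=a_u(e)+a_v(e)-1-p_e .
\]
So $a_v(e)$ is the mass that $v$ has left when it reaches $e$ in its list. The usual stability constraint of $e$ is $\sigma_e\le0$. We replace it by a rule that determines $p_e$ from the masses left at the two ends. For $a,b\in[0,1]$, let
\[
F_e(a,b)=\gamma_e\max\bigl\{a+b-1,\ \kappa\min\{a,b\}\bigr\}.
\]
The first term corresponds to the equation $p_e=c_e\sigma_e$, and it will control $\gain-\cost$. The second term will control $\cost$ itself.

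\begin{lemma}\label{lem:fixed}
In polynomial time we can compute a fractional matching $p$ such that every edge $e=uv$ satisfies
\begin{equation}\label{eq:fixed}
p_e\ \le\ F_e(a_u(e),a_v(e))\ \le\ p_e+\zeta .
\end{equation}
\end{lemma}
\begin{proof}
We have $0\le F_e(a,b)\le\min\{a,b\}$. If one argument increases by $t$, then $F_e$ increases by some $t'\in[0,t]$. The \emph{gate} $(a,b)\mapsto(a-F_e(a,b),\,b-F_e(a,b))$ then moves by $(t-t')+t'=t$ in the $\ell_1$ norm. So each gate is nonexpansive.

Let $\beta=\zeta/(5n)$. Consider vectors $s$ with one coordinate $s_v(e)\in[0,1]$ for each vertex $v$ and edge $e\in E(v)$. Define a map $T$ as follows. If $e$ is the first edge in the list of $v$, then $(Ts)_v(e)=1$. If $e$ immediately follows $f=vw$ in that list, then
\[
(Ts)_v(e)=(1-\beta)\bigl(s_v(f)-F_f(s_v(f),s_w(f))\bigr).
\]
Every coordinate enters exactly one gate, and each output of a gate is used at most once. Hence $T$ is a contraction of the cube with factor $1-\beta$ in $\ell_1$.

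Let $s^*$ be its fixed point, put $p^*_e=F_e(s^*_u(e),s^*_v(e))$, and define $a^*$ from $p^*$ as above. The factor $1-\beta$ removes at most $\beta$ at each position of a list, so $s^*\le a^*\le s^*+n\beta$ in every coordinate. Since $p^*_e\le s_v^*(e)\le a_v^*(e)$ for the last edge $e$ of $v$, the vector $p^*$ is a fractional matching.

After $O(\beta^{-1}\log(n/\beta))$ iterations of $T$ in rational arithmetic, we can round down to a vector $p\ge0$ with $p^*-\beta\le p\le p^*$. It satisfies $s^*\le a\le s^*+2n\beta$. Therefore
\[
p_e\le p_e^*\le F_e(a_u(e),a_v(e))\le p^*_e+4n\beta\le p_e+\zeta.\qedhere
\]
\end{proof}

\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{A roommates instance $G=(V,E)$ with strict rankings.}
\KwOut{A matching in $G$.}
Compute $\hat q$ and $\hat x$ by Lemma~\ref{lem:marginals}, and then $p$ by Lemma~\ref{lem:fixed}.\;
Set $p'_e=(1-\hat Q_e/100)\,p_e$ for all $e$. Write $p'$ as a convex combination of matchings, and let $\mathcal L$ be the list of these matchings.\;
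Let $X=\{v:p(E(v))\ge1/4\}$ and $Y=V\setminus X$. Compute a stable matching $M_0$ of the bipartite instance formed by the edges between $X$ and $Y$.\;
\KwRet{a matching in $\mathcal L\cup\{M_0\}$ that maximizes $\Psi_{\eta/2}$, evaluated with $\hat q,\hat x$ in place of $q,x$.}
\caption{Finding a near-Condorcet matching.}\label{alg:main}
\end{algorithm}

The complete procedure is Algorithm~\ref{alg:main}. Its second step uses Edmonds' theorem~\cite{E65}: a fractional matching is a convex combination of matchings if and only if it has mass at most $(|S|-1)/2$ inside every odd set $S$. Such a combination, with at most $|E|+1$ terms, can be found in polynomial time~\cite{GLS88}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first show that the second step can be carried out. The vector $p$ may violate an odd-set constraint, but only on a set in which $N$ misses many vertices on average. The slight scaling from $p$ to $p'$ repairs every such set.

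\begin{lemma}\label{lem:odd}
The vector $p'$ is a convex combination of matchings.
\end{lemma}
\begin{proof}
We claim that every edge $e=uv$ satisfies
\begin{equation}\label{eq:edge}
p_e^2/c_e\ \le\ p_e\sigma_e+2\kappa c_e .
\end{equation}
If the maximum in $F_e(a_u(e),a_v(e))$ is attained by the first term, then $p_e\le\gamma_e(\sigma_e+p_e)$ by~\eqref{eq:fixed}, that is, $p_e\le c_e\sigma_e$. Otherwise $p_e\le\kappa c_e$, and $\sigma_e\ge-1$ gives $p_e^2/c_e-p_e\sigma_e\le(\kappa+1)p_e\le2\kappa c_e$. This proves~\eqref{eq:edge}.

Since $p'\le p$, we need only consider an odd set $S$, of size $s\ge3$, for which $\pi:=p(E[S])>(s-1)/2$. For $v\in S$, let $d_v=p(E(v)\cap E[S])$. The intervals $I_v(e)=[a_v(e)-p_e,\,a_v(e)]$, for $e\in E(v)$, lie in $[0,1]$ and have disjoint interiors. Moreover,
\[
p_e\sigma_e=\sum_{v\in e}\int_{I_v(e)}\bigl(t-\tfrac12\bigr)\,dt .
\]
The integral of $t-\frac12$ over a subset of $[0,1]$ of measure $d$ is at most $d(1-d)/2$. By concavity and the identity $\sum_{v\in S}d_v=2\pi$,
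\[
\sum_{e\in E[S]}p_e\sigma_e\ \le\ \sum_{v\in S}\frac{d_v(1-d_v)}2\ \le\ \pi\Bigl(1-\frac{2\pi}s\Bigr)\ \le\ \frac\pi s\ \le\ \frac{\pi^2}{\binom s2}.
\]
The last two steps use $\pi>(s-1)/2$.

Let $K=c(E[S])$. Lemma~\ref{lem:facts}(ii) gives $K\le\frac89\binom s2$. By the Cauchy--Schwarz inequality and~\eqref{eq:edge},
\[
\frac{\pi^2}{K}\ \le\ \sum_{e\in E[S]}\frac{p_e^2}{c_e}\ \le\ \frac89\cdot\frac{\pi^2}K+2\kappa K .
\]
Thus $K\ge\pi/\sqrt{18\kappa}\ge(s-1)/(2\sqrt{18\kappa})$. On the other hand, Lemma~\ref{lem:facts}(i) gives $K\le\frac43(s-1)\,q(S)$. It follows that $q(S)\ge3/(8\sqrt{18\kappa})>88$.

Finally, $\sum_{v\in S}(1-d_v)=s-2\pi<1$. So the mass removed inside $S$ in passing from $p$ to $p'$ is
\[
\frac1{100}\sum_{v\in S}d_v\hat q_v\ \ge\ \frac{\hat q(S)-1}{100}\ >\ \frac12 .
\]
As $\pi\le s/2$, we get $p'(E[S])\le(s-1)/2$.
\end{proof}

The quality of the list $\mathcal L$ is governed by the quantity
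\[
\Gamma=\sum_{e}p_eQ_e=\sum_v q_v\,p(E(v)).
\]

\begin{lemma}\label{lem:list}
Some $M\in\mathcal L$ satisfies $\Psi_\eta(M)\ge\Gamma/10-1$.
\end{lemma}
\begin{proof}
Draw $M$ from the convex combination, so that $\Pr[e\in M]=p'_e$. Define $a'$ and $\sigma'$ from $p'$. An end $v$ of $e$ prefers $e$ to its assignment in $M$ with probability $a'_v(e)-p'_e$, and has the opposite preference with probability $1-a'_v(e)$. Hence, for $e=uv$,
\begin{equation}\label{eq:lottery}
\Ex\,\wt_M(e)=2\sigma'_e,\qquad \Pr[e\text{ blocks }M]\le\min\{a'_u(e),a'_v(e)\}.
\end{equation}

Let $r_v=p(E(v))-p'(E(v))$. Both $a_v(e)$ and $a_v(e)-p_e/2$ increase by at most $r_v$ in passing from $p$ to $p'$. So $\sigma'_e\le\sigma_e+r_u+r_v$. We also have
\begin{equation}\label{eq:repair}
\sum_{uv\in E}x_{uv}(r_u+r_v)\le\sum_vr_v\le0.02\,\Gamma,\qquad \sum_ep'_eQ_e\ge0.98\,\Gamma .
\end{equation}

The first term of $F_e$ and~\eqref{eq:fixed} give $\gamma_e(\sigma_e+p_e)\le p_e+\zeta$, whence $c_e\sigma_e\le p_e+3\zeta$. By~\eqref{eq:capacity},
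\[
2\sum_ex_e\sigma_e\ \le\ \frac45\sum_eQ_e(p_e+3\zeta)\ \le\ 0.8\,\Gamma+0.48 .
\]
Together with~\eqref{eq:lottery} and~\eqref{eq:repair}, this yields
\[
\Ex[\gain(M)-\cost(M)]\ =\ \sum_ep'_eQ_e-2\sum_ex_e\sigma'_e\ \ge\ 0.14\,\Gamma-0.48 .
\]

The second term of $F_e$ gives $\kappa\gamma_e\min\{a_u(e),a_v(e)\}\le p_e+\zeta$. Using~\eqref{eq:capacity}, \eqref{eq:lottery} and~\eqref{eq:repair} again,
\[
\Ex\,\cost(M)\ \le\ \frac2\kappa\sum_eQ_e(p_e+\zeta)+0.04\,\Gamma\ \le\ \frac{3\Gamma+0.4}\kappa .
\]
Since $\eta=\kappa/100$, we obtain $\Ex\,\Psi_\eta(M)\ge0.11\,\Gamma-0.5$.
\end{proof}

When $\Gamma$ is small, the stable matching $M_0$ takes over.

\begin{lemma}\label{lem:cut}
Let $t=\nu^{1/3}/100$. If $t\ge20$ and $\Gamma\le t$, then $\Psi_\eta(M_0)\ge t^2$.
\end{lemma}
\begin{proof}
The definition of $X$ gives $q(X)\le4\Gamma\le4t$. By Lemma~\ref{lem:facts}(i), $x(E[X])\le q(X)^2\le16t^2$.

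If $e=uv$ lies inside $Y$, then $a_u(e),a_v(e)\ge3/4$, so $p_e+\zeta\ge\gamma_e/2$ by~\eqref{eq:fixed}. Now~\eqref{eq:capacity} gives $x_e\le2Q_e(p_e+\zeta)$. Hence $x(E[Y])\le2\Gamma+1\le3t$.

The edges that do not cross the cut thus have $x$-weight at most $17t^2$. Only these edges can block $M_0$, so $\cost(M_0)\le34t^2$.

Every edge across the cut has an end in $V(M_0)$. Using Lemma~\ref{lem:facts}(iii) and $\nu=10^6t^3$, we get
\[
|M_0|\ \ge\ \tfrac12\bigl(\nu/4-17t^2\bigr)\ \ge\ 10^5t^3+6t .
\]
Let $Y'=Y\cap V(M_0)$, so that $|Y'|=|M_0|$. By Lemma~\ref{lem:facts}(i),
\[
|Y'|=\sum_{v\in Y'}\bigl(q_v+x(E(v))\bigr)\ \le\ q(Y')+2q(X)q(Y')+2x(E[Y])\ \le\ 9t\,q(Y')+6t .
\]
Hence $\gain(M_0)\ge q(Y')\ge10^4t^2$, and $\Psi_\eta(M_0)\ge10^4t^2-68t^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every step of Algorithm~\ref{alg:main} takes deterministic polynomial time. Let $t=\nu^{1/3}/100$. If $t<20$, the claimed bound is trivial for $c\le10^{-4}$, so assume $t\ge20$. By Lemmas~\ref{lem:list} and~\ref{lem:cut}, some candidate in $\mathcal L\cup\{M_0\}$ has $\Psi_\eta\ge t/20$.

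Let $\hat\Psi$ be the estimated objective used in the last step. The estimated gain and cost lie between $1-\delta$ and $1$ times their true values. Since $\delta\le\eta/8$, every matching $M$ satisfies
\[
(1-\delta)\Psi_\eta(M)\ \le\ \hat\Psi(M)\ \le\ \Psi_{\eta/4}(M).
\]
So the returned matching $M$ has $\Psi_{\eta/4}(M)\ge t/40$. By Lemma~\ref{lem:tail}, $1-\wins(M)/\mu=\Pr[\Delta(M,N)\le0]\le e^{-c\nu^{1/3}}$ for an absolute constant $c>0$.
\end{proof}

\subsection{Semi-Popular Matchings and Copeland Winners}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
If $2e^{-c\nu^{1/3}}\le\varepsilon$, the output of Algorithm~\ref{alg:main} has $\cs(M)\ge\wins(M)\ge(1-\varepsilon)\mu$, and no score exceeds $\mu$. Otherwise $\nu=O(\log^3(2/\varepsilon))$. We then list the $n^{O(\nu)}$ matchings, hold all elections and return a Copeland winner. This proves the second part. The average score is $\mu/2$, so a Copeland winner is semi-popular, and the first part follows by taking $\varepsilon=1/2$.
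\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
We have $q_v\ge1/(d+1)$ in $G$ and in its subgraphs, and so $x_e\ge1/(d+1)^2$. A uniformly random matching has expected margin $0$ against an independent copy $N$. Extend it to a maximal matching. Each edge of a fixed maximum matching has both ends free before the extension with probability $x_e$, so at least $\nu/(d+1)^2$ vertices become covered in expectation. Covering a new vertex $v$ raises its expected vote by at least $q_v$. Hence some matching has expected margin at least $\nu/(d+1)^3$.

Up to a constant that does not depend on $M$, the expected margin of $M$ is $\sum_{e\in M}w_e$. Here each end $v$ of $e$ contributes to $w_e$ the sum of $q_v$, the $x$-weight of the edges that $v$ ranks equal to $e$, and twice the $x$-weight of those it ranks lower. Thus $w_e\le4$. Apply Lemma~\ref{lem:marginals} with accuracy $1/(8(d+1)^3)$ and compute a maximum-weight matching $M$ for the estimated weights. Its expected margin is at least $\nu/(2(d+1)^3)$. Since $\gain(M)+\cost(M)\le4\nu$, Lemma~\ref{lem:tail} gives $\wins(M)\ge(1-e^{-\Omega(\nu/d^6)})\mu$.

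If this bound is below $(1-\varepsilon)\mu$, then $\nu=O_d(\log(1/\varepsilon))$. There are then at most $2^{2d\nu}=(1/\varepsilon)^{O_d(1)}$ matchings, and we finish as in the previous proof.
\end{proof}

\section{The Cube Root Is Optimal: A Lower Bound}\label{sec:lower}

We construct an instance $H$ in which the matchings that cover one side form an $e^{-O(\nu^{1/3})}$ fraction of all matchings, and no matching beats them on average. A disjoint triangle then turns tied elections into defeats.

\medskip\noindent\textbf{The instance.}
Let $k=\nu-1$. The graph $H$ has a clique $A=\{a_1,\dots,a_k\}$, an independent set $B=\{b_1,\dots,b_k\}$, and all edges between $A$ and $B$. With indices modulo $k$, the list of $a_i$ is
\[
a_{i+1}\succ a_{i+2}\succ\dots\succ a_{i+k-1}\ \succ\ b_{i+1}\succ b_{i+2}\succ\dots\succ b_{i+k}.
\]
The vertex $b_{i+r}$ places $a_i$ in position $k+1-r$, for $1\le r\le k$. Let $\mathcal E_j$ be the set of matchings of $H$ that cover $A$ and have exactly $j$ edges inside $A$, where $0\le 2j\le k$.

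\begin{lemma}\label{lem:average}
For every $j$ and every matching $M$ of $H$, at least a $1/(2k+1)$ fraction of the matchings $N\in\mathcal E_j$ satisfy $\Delta(M,N)\le0$.
\end{lemma}
\begin{proof}
Let $N$ be uniform in $\mathcal E_j$ and put $\beta=2j/k$. By symmetry, an edge inside $A$ belongs to $N$ with probability $\beta/(k-1)$, and an edge between $A$ and $B$ with probability $(1-\beta)/k$. A vertex of $B$ is unmatched with probability $\beta$. The expected votes for $M$ are as follows.
\begin{itemize}
\item If $a_ib_{i+r}\in M$, then $a_i$ contributes $(1-\beta)(k+1-2r)/k-\beta$, and $b_{i+r}$ contributes the negative of this.
\item If $a_ia_{i+r}\in M$, the two ends contribute $1-\beta\pm\beta(k-2r)/(k-1)$, for a total of $2(1-\beta)$.
\item A vertex missed by $M$ contributes $-1$ if it is in $A$, and $-(1-\beta)$ if it is in $B$.
\end{itemize}
The matching $M$ misses at least two vertices of $B$ for each of its edges inside $A$. Hence $\Ex\,\Delta(M,N)\le0$. Since $\Delta(M,N)$ is an integer that is at least $-2k$, the lemma follows.
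\end{proof}

\begin{lemma}\label{lem:count}
We have $\max_j|\mathcal E_j|\ge e^{-O(k^{1/3})}\mu(H)$.
\end{lemma}
\begin{proof}
The number of matchings that miss $i$ vertices of $A$ and have $j$ edges inside $A$ is
\[
w(i,j)=\frac{k!}{i!\;2^j j!\,(k-i-2j)!}\cdot\frac{k!}{(i+2j)!}.
\]
Let $W=\max_jw(0,j)$ and $K=k^{1/3}$. There are at most $(k+1)^2$ pairs $(i,j)$, so it suffices to show that $w(i,j)\le e^{O(K)}W$. The formula gives
\begin{equation}\label{eq:ratio}
w(i,j)\ \le\ w(0,j)\cdot\frac1{i!}\Bigl(\frac k{2j+1}\Bigr)^i .
\end{equation}
If $2j\ge K^2$, this is at most $WK^i/i!\le We^K$.

Suppose that $2j<K^2$, and write $i=2h+o$ with $o\in\{0,1\}$. Then
\[
\frac{w(i,j)}{w(o,j+h)}=\frac{2^h(j+h)!}{j!\,i!}\ \le\ \frac{(K^2+i)^{i/2}}{i!}.
\]
The right side is at most $e^{\sqrt2K}$ when $i\le K^2$, and at most $(2i)^{i/2}/i!=O(1)$ otherwise. Finally, $w(o,j+h)\le kW$ by~\eqref{eq:ratio}.
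\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G$ be the disjoint union of $H$ and the triangle with cyclic preferences. Its maximum matchings have size $k+1=\nu$. Fix a matching $M$ of $G$. The parts of a uniformly random matching $N$ in the two components are independent. By Lemmas~\ref{lem:average} and~\ref{lem:count}, the margin of $M$ in $H$ is at most $0$ with probability $e^{-O(k^{1/3})}$ or more. Its margin in the triangle is negative with probability at least $1/4$. When both events occur, $N$ defeats $M$.
\end{proof}

\section{Concluding Remarks}

For strict rankings, the fraction of elections that the best matching loses is $\exp(-\Theta(\nu^{1/3}))$ in the worst case, and a deterministic polynomial-time algorithm attains this order. We have not tried to optimize constants. The constant $c$ is tiny and the degree of the polynomial is very large, so the algorithm is not practical as stated.

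Two questions remain. Our approximation scheme for strict rankings is quasipolynomial in $1/\varepsilon$; can it be made fully polynomial? Our results also do not cover rankings with ties in graphs of unbounded degree, where Theorem~\ref{thm:main} is false. Can a semi-popular matching be found deterministically in polynomial time in that setting?

\appendix
\section{Missing Proofs from Section~\ref{sec:alg}}

Both proofs use random matchings with edge \emph{activities} $\lambda_e>0$, in which $N$ has probability proportional to $\prod_{e\in N}\lambda_e$. We keep the notation $U$, $q_v$ and $x_e$ for this distribution. Now $x_e=\lambda_e\Pr[e\subseteq U]$.

\subsection*{Proof of Lemma~\ref{lem:tail}}

We begin with a variance bound of the kind proved in~\cite{CCZ26,MY26}. The second-moment computation in its last step is a form of the Bochner identity of~\cite{BCDP06}. Write $\one_v$ for the indicator of the event $v\in U$.

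\begin{claim}\label{cl:var}
If all activities are at most $2$, then for all real $\alpha_v$ and $\beta_e$,
\[
\Var\Bigl(\sum_v\alpha_v\one_v\Bigr)\le2\sum_vq_v\alpha_v^2,\qquad
\Var\Bigl(\sum_{e\in N}\beta_e\Bigr)\le100\sum_ex_e\beta_e^2 .
\]
\end{claim}
\begin{proof}
\emph{Functions of $U$.} Let $N'$ be an independent copy of $N$, with unmatched set $U'$. Given $N\cap N'$ and $N\oplus N'$, each component of $N\oplus N'$ is split between the two matchings in one of two ways, uniformly and independently. Exchanging the matchings along a cycle does not change $U$. Exchanging them along a path $P$ turns $U$ into a set $U^P$ that differs from $U$ exactly at the two ends of $P$.

For any function $h$, the difference $h(U)-h(U')$ has conditional mean zero. The Efron--Stein inequality bounds the variance of a function of independent fair bits by one quarter of the expected sum of its squared changes under single flips. Applying it to $h(U)-h(U')$ gives
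\begin{equation}\label{eq:ES}
\Var h(U)\ \le\ \frac12\,\Ex\sum_{P}\bigl(h(U)-h(U^P)\bigr)^2,
\end{equation}
where $P$ ranges over the nontrivial path components of $N\oplus N'$. The ends of these paths are distinct and make up $U\oplus U'$. For $h=\sum_v\alpha_v\one_v$, the right side is thus at most $\Ex\sum_{v\in U\oplus U'}\alpha_v^2$. This proves the first inequality.

\emph{Centering the edge coefficients.} Given $\beta$, choose $\alpha\in\mathbb R^V$ to minimize
\[
T=\sum_{e}x_e\tilde\beta_e^2+\sum_vq_v\alpha_v^2,\qquad\text{where }\tilde\beta_{uv}=\beta_{uv}-\alpha_u-\alpha_v .
\]
Then $T\le\sum_ex_e\beta_e^2$, and $\sum_{e\in E(v)}x_e\tilde\beta_e=q_v\alpha_v$ for every $v$. Put $b_e=\lambda_e\tilde\beta_e$, with $b_{uv}=0$ for non-edges, and define
\[
h(U)=\sum_{e\subseteq U}b_e,\qquad D_v(U)=\sum_{u\in U}b_{uv},\qquad
A=\sum_v\Ex[\one_vD_v^2],\qquad B=\sum_eb_e^2\Pr[e\subseteq U].
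\]
We have $B\le2\sum_ex_e\tilde\beta_e^2\le2T$. Conditioned on $v\in U$, the matching $N$ is the random matching of $G-v$, and $D_v$ has mean $\sum_{e\in E(v)}x_e\tilde\beta_e/q_v=\alpha_v$. Applying the first inequality in $G-v$ and summing over $v$, we get
\[
A\ \le\ \sum_vq_v\alpha_v^2+4B\ \le\ 8T .
\]

\emph{The variance of $h$.} Let $P$ have ends $u,w$. For $v\in\{u,w\}$, let $U_v$ be the one of $U,U^P$ that contains $v$. Then
\[
|h(U)-h(U^P)|\ \le\ |D_u(U_u)|+|D_w(U_w)|+|b_{uw}|\,\one[U_u=U_w].
\]
Square this and substitute in~\eqref{eq:ES}. Exchanging along $P$ preserves probabilities, so the terms evaluated at $U^P$ contribute as much as those evaluated at $U$. Hence $\Var h\le3(A+B)\le30T$.

\emph{The remainder.} Let $Y_e=\one[e\in N]-\lambda_e\one[e\subseteq U]$. Then $\Ex[Y_e\mid N\setminus\{e\}]=0$. If $f$ is disjoint from $e$, then $Y_f$ is determined by $N\setminus\{e\}$, and so $\Ex[Y_eY_f]=0$. If $e\ne f$ share a vertex, then $Y_eY_f=\lambda_e\lambda_f\one[e\cup f\subseteq U]$. Also $Y_e^2=\one[e\in N]+\lambda_e^2\one[e\subseteq U]$. Therefore
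\[
\Ex\Bigl(\sum_e\tilde\beta_eY_e\Bigr)^2=\sum_ex_e\tilde\beta_e^2+A-B\ \le\ 9T .
\]
Finally,
\[
\sum_{e\in N}\beta_e=\sum_e\tilde\beta_eY_e+h(U)+\sum_v\alpha_v(1-\one_v),
\]
so its standard deviation is at most $(3+\sqrt{30}+\sqrt2)\sqrt T\le10\sqrt T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $\ell(N)=\Delta(M,N)$ and $\bar\ell(N)=|U\cap V(M)|+\sum_{e\in N}|\wt_M(e)|$. Under the uniform distribution their means are $g=\gain(M)-\cost(M)$ and $m=\gain(M)+\cost(M)$.

For $0\le\theta\le1/800$, reweight the uniform distribution by $e^{-\theta\ell}$. By~\eqref{eq:margin}, the result is the random matching with activities $\exp\bigl(\theta(\wt_M(e)+|e\cap V(M)|)\bigr)\le2$. Let $m(\theta)$ be the mean of $\bar\ell$ under it. Since $|\wt_M(e)|\le2$, Claim~\ref{cl:var} shows that $\ell$ and $\bar\ell$ both have variance at most $400\,m(\theta)$. The derivative $m'(\theta)$ is minus their covariance. Hence $m'(\theta)\le400\,m(\theta)$, and so $m(\theta)\le2m$.

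The second derivative of $\log\Ex\,e^{-\theta\ell}$ is the variance of $\ell$ under the reweighted distribution, which is at most $800m$. Thus
\[
\Pr[\ell\le0]\ \le\ \Ex\,e^{-\theta\ell}\ \le\ \exp(-\theta g+400\theta^2m).
\]
Taking $\theta=g/(800m)$ proves the first statement. If $\Psi_\eta(M)>0$, then $g\ge\Psi_\eta(M)$ and $g\ge\eta\,\cost(M)$. So $m\le3g/\eta$, and the second statement follows.
\end{proof}

\subsection*{Proof of Lemma~\ref{lem:marginals}}

Here all edges have the same activity $\lambda$. We write $q_v^H$ for the probability that $v$ is unmatched in the graph $H$, and $q_v(\lambda)$ for $q_v^G$ when we want to display the activity. We use the plan of Yin and Zhang~\cite{YZ26}: expand around a fixed point of the vertex recursion at small activity, stop by a weighted rule, and extrapolate to $\lambda=1$. Constant accuracy lets us store the expansion explicitly.

We need two standard facts. For every graph $H$ and vertex $v$,
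\begin{equation}\label{eq:recursion}
\frac1{q_v^H}=1+\lambda\sum_{u:\,uv\in E_H}q_u^{H-v},\qquad\qquad \sum_{u\ne v}\bigl|q_u^{H-v}-q_u^H\bigr|\le1 .
\end{equation}
The first follows by classifying matchings according to the partner of $v$. For the second, take independent random matchings of $H$ and $H-v$. If exactly one of them covers $u$, then $u$ is an end of a path in their symmetric difference. Unless the other end is $v$, exchanging along this path is a probability-preserving involution that switches which matching covers $u$. So $|q_u^{H-v}-q_u^H|$ is at most the probability that $u$ and $v$ are the ends of one path. These events are disjoint for different $u$.

\begin{claim}\label{cl:small}
Fix an integer $L\ge1$ and a rational $\lambda$ with $0<\lambda\le1/(20(L+1))$. Then $q_v(\lambda)$ can be computed in deterministic polynomial time with relative error $O(e^{-L/3})$, where the implied constant is absolute.
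\end{claim}
\begin{proof}
\emph{A reference vector.} Write $u\sim v$ for adjacency in $G$. The map $y\mapsto\bigl(1/(1+\lambda\sum_{u\sim v}y_u)\bigr)_v$ sends $[1/n,1]^V$ to itself. It is a contraction with factor $1-1/n$ in the metric $\max_v|\log(y_v/y'_v)|$. Iterating it with rounding, we find $y\in[1/n,1]^V$ whose entries are multiples of $1/D$, for some $D=n^{O(1)}$, such that
\[
\tau_v:=\frac1{y_v}-\lambda\sum_{u\sim v}y_u\ \in\ [0.99,\,1.01]\qquad\text{for all }v.
\]
Set $P_{vu}=\lambda y_uy_v$ if $u\sim v$, and $P_{vu}=0$ otherwise. Then $y_v\tau_v+\sum_uP_{vu}=1$. For $S\subseteq V$ and $v\notin S$, let $\rho_v(S)=q_v^{G-S}/y_v$. By~\eqref{eq:recursion},
\begin{equation}\label{eq:rho}
\frac1{\rho_v(S)}\ =\ y_v+\sum_{u\notin S}P_{vu}\,\rho_u(S\cup\{v\})\ =\ y_vt_v+\sum_{u\notin S}P_{vu}\,\rho_u(S)
\end{equation}
for some $t_v$, depending on $S$, with $|t_v-1|\le\lambda$.

\emph{A rough bound.} We show that $\rho_v(S)\in[1/2,2]$ whenever $y(S)\le L+1$. Let $K$ be the largest of the numbers $\rho_v(S)$ and $1/\rho_v(S)$ over $v\notin S$. If $K=1/\rho_v(S)$, then~\eqref{eq:rho} gives $K\le y_vt_v+(1-y_v\tau_v)K$, so $K\le t_v/\tau_v<2$. If $K=\rho_v(S)$, it gives
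\[
1/K\ \ge\ y_vt_v+\bigl(1-y_v\tau_v-\lambda y_vy(S)\bigr)/K,
\]
so $K\le(\tau_v+\lambda y(S))/t_v<2$.

\emph{A truncated recursion.} For $m\in\mathbb Z_{\ge0}^V$, let $W(m)=\sum_um_uy_u$, and let $\chi_v$ be the unit vector of $v$. For complex $z$, define $R_v(m,z)=1$ if $W(m)>L$. Otherwise, writing $R_u$ for $R_u(m+\chi_v,z)$, define
\begin{equation}\label{eq:R}
\frac1{R_v(m,z)}=y_v\tau_v+\sum_uP_{vu}R_u+z\,y_v\Bigl(1-\tau_v-\lambda\sum_{u\sim v}m_uy_uR_u\Bigr).
\end{equation}
The recursion has depth at most $n(L+1)$, and $R_v(m,0)=1$.

Let $\mathcal D$ be the closed disc with diameter $[1/2,2]$. It is convex, it is invariant under $w\mapsto1/w$, and it contains the disc of radius $1/2$ about $1$. Suppose that $|z|\le2$ and all the $R_u$ lie in $\mathcal D$. The right side of~\eqref{eq:R} is a convex combination of the $R_u$ and of a number whose distance from $1$ is at most $2(0.01+2\lambda L)/0.99<1/2$. By induction, $R_v(m,z)$ is analytic in $z$ and lies in $\mathcal D$ for $|z|\le2$. By Cauchy's estimate, its Taylor polynomial of degree $L$ has error at most $2^{1-L}$ at $z=1$.

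\emph{The truncation error.} Let $m$ be the indicator vector of a set $S$, and let $v\notin S$. At $z=1$, equation~\eqref{eq:R} becomes the first equation of~\eqref{eq:rho}. We claim that for $y(S)\le L+1$,
\[
\bigl|\log R_v(m,1)-\log\rho_v(S)\bigr|\ \le\ e^{(y(S)-L)/3}.
\]
For $y(S)>L$ this follows from the rough bound. Otherwise, both reciprocals have the form $y_v+\Sigma$ with $\Sigma\le2$. If the sums are empty, the two values agree. If not, the two values of $\log\Sigma$ differ by at most $e^{(y(S)+y_v-L)/3}$, by induction. As a function of $\log\Sigma$, the quantity $\log(y_v+\Sigma)$ has slope at most $2/(2+y_v)\le e^{-y_v/3}$ in this range. This proves the claim. In particular, $y_vR_v(0,1)$ equals $q_v(\lambda)$ up to relative error $O(e^{-L/3})$.

\emph{The computation.} In~\eqref{eq:R}, each factor $m_u$ comes with a factor $z$. So for fixed $v$ and a fixed value $W$ of $W(m)$, the coefficient of $z^j$ in $R_v(m,z)$ is given by a polynomial in $m$ of degree at most $j$. We tabulate these polynomials for all $j\le L$, all $v$, and all multiples $W$ of $1/D$ in $[0,L+1]$, in decreasing order of $W$. Each update substitutes $m+\chi_v$ for $m$ and inverts a power series with constant term $1$, modulo $z^{L+1}$. Each polynomial has $n^{O(L)}$ coefficients. By induction, those belonging to $z^j$ at recursion height $h$ have $O(jh\log n)$ bits, for fixed $L$ and $\lambda$. The total time is polynomial. Evaluating at $m=0$ and $z=1$ completes the proof.
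\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:marginals}]
At activity $1$ we have $x_{uv}=q_u^Gq_v^{G-u}$. So it suffices to approximate $q_v(1)$, in any graph, to any fixed relative error $\delta$. Scaling down then gives one-sided estimates.

By Godsil's path-tree theorem~\cite{God81} (see also~\cite{HL72}), $q_v(\lambda)$ is the root entry of $(I+\lambda A^2)^{-1}$, where $A$ is the adjacency matrix of the tree of paths of $G$ that start at $v$. Hence there is a probability measure $\omega$ on $[0,\infty)$ such that
\begin{equation}\label{eq:stieltjes}
q_v(\lambda)=\int\frac{d\omega(s)}{1+\lambda s}\qquad\text{for all }\lambda>0 .
\end{equation}
In particular, $\lambda q_v(\lambda)\le q_v(1)$ for $\lambda\le1$.

Choose an integer $K$ with $e^K\ge4/\delta$, and a much larger integer $d$. For $1\le j\le d$, put $\theta_j=jK/d^2$ and $\lambda_j=\theta_j^2$. With $t^2=-s$, define
\[
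r(s)=\frac12\left(\prod_{j=1}^d\frac{1+\theta_jt}{1-\theta_jt}+\prod_{j=1}^d\frac{1-\theta_jt}{1+\theta_jt}\right).
\]
This is even in $t$, so it is a rational function of $s$. It is bounded at infinity, and its poles are simple and lie at the points $-1/\lambda_j$. For $s\ge0$ both products have modulus $1$, so $|r(s)|\le1$. Also $r(-1)\ge\frac12\exp(2\sum_j\theta_j)\ge2/\delta$. Expand in partial fractions:
\[
\frac{1-r(s)/r(-1)}{1+s}=\sum_{j=1}^d\frac{w_j}{1+\lambda_js}.
\]
The $w_j$ are rational constants. Integrating against $\omega$ gives
\[
\Bigl|q_v(1)-\sum_jw_jq_v(\lambda_j)\Bigr|\ \le\ \frac\delta2\,q_v(1).
\]

At $s=-1/\lambda_j$, the function $(1+\lambda_js)\,r(s)$ has absolute value
\[
2\prod_{i\ne j}\frac{j+i}{|j-i|}=\frac{(d+j)!}{j!\,j!\,(d-j)!}\ \le\ 9^d .
\]
Hence $|w_j|\le9^d\lambda_j/(1-\lambda_j)\le2\cdot9^d\lambda_j$. Since $\lambda_j\le K^2/d^2$, we may estimate each $q_v(\lambda_j)$ by Claim~\ref{cl:small} with $L=\lfloor d^2/(20K^2)\rfloor-1$. Using these estimates changes $\sum_jw_jq_v(\lambda_j)$ by $O(d\,9^de^{-L/3})\,q_v(1)$. As $L$ grows quadratically in $d$, this is at most $\frac\delta2\,q_v(1)$ for a large enough constant $d$ that depends only on $\delta$.
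\end{proof}

\end{document}
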